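\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\semo}{\mathsf{SEM}}
\newcommand{\amt}{\mathsf{AMT}}
\newcommand{\fip}{\mathsf{FIP}}
\newcommand{\gen}{1\mbox{-}\mathsf{GEN}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Cohesiveness without genericity]{Cohesiveness without genericity\\ in reverse mathematics}
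\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohesiveness principle ($\coh$) asserts that every sequence of sets has an infinite cohesive set. Patey proved that $\coh$ does not imply the atomic model theorem, even together with weak K\"onig's lemma ($\wkl$) and the Erd\H{o}s-Moser theorem ($\emo$). He asked whether $\coh$ implies the weaker finite intersection principle ($\fip$), that is, the existence of 1-generic sets. We answer negatively by constructing an $\omega$-model of $\coh$ and $\wkl$ with no 1-generic set. The rates of growth in this model form a chain of type $\omega$. In particular, there is a high PA degree whose proper predecessors are all hyperimmune-free. We also construct an $\omega$-model of $\coh$ whose Turing degrees are linearly ordered. Last, we show that $\emo$ cannot be added to the first model: its stable version and weak weak K\"onig's lemma together imply $\fip$ over $\rca$.
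\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the axioms needed to prove it. Theorems are compared over $\rca$, a fragment of second-order arithmetic which corresponds to computable mathematics. Many of them fall into five equivalence classes, but the consequences of Ramsey's theorem for pairs ($\rt^2_2$) mostly do not. We refer to Hirschfeldt~\cite{Hir} for an introduction to these principles.

A basic way to assess a weak principle is to ask whether it provides typical sets, in the sense of measure or of category. The question is delicate for category, because the usual constructions of solutions to Ramsey-type problems produce Cohen generic sets as a by-product. This article determines whether that is a feature of cohesiveness or only of the constructions.

\subsection{Cohesiveness}

Cholak, Jockusch and Slaman~\cite{CJS} split $\rt^2_2$ into a stable part and the following statement.

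\begin{definition}[Cohesiveness]
An infinite set is \emph{cohesive} for a sequence $R_0, R_1, \dots$ if, for each $i$, it is almost contained in $R_i$ or almost disjoint from $R_i$. The principle $\coh$ says that every sequence of sets has a cohesive set.
\end{definition}

By Jockusch and Stephan~\cite{JSt}, a set computes a cohesive set for every computable sequence if and only if its jump is PA over $\emptyset'$. So Cooper's jump inversion theorem~\cite{Coo} gives solutions of minimal degree to the computable instances. However, an $\omega$-model must also solve the instances computed by these solutions. Relativizing Cooper's theorem gives a minimal cover at each step, and this does not control the new degrees which are not above the previous step. Computable Mathias forcing can be iterated, but its generics compute Cohen generics~\cite{CDHS}.

\subsection{The Erd\H{o}s-Moser theorem and weak K\"onig's lemma}

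The Erd\H{o}s-Moser theorem belongs to another decomposition of $\rt^2_2$, due to Bovykin and Weiermann~\cite{BW}.

\begin{definition}[Erd\H{o}s-Moser theorem]
A \emph{tournament} orients each pair of distinct integers, as $x \to y$ or $y \to x$. It is \emph{stable} if, for each $x$, the truth value of $x \to y$ is the same for all large $y$. The principle $\emo$ says that every tournament is transitive on some infinite set, and $\semo$ says this for stable tournaments.
\end{definition}

Lerman, Solomon and Towsner~\cite{LST} showed that $\emo$ is strictly weaker than $\rt^2_2$, and that it produces hyperimmune sets. Weak K\"onig's lemma ($\wkl$) gives a path through every infinite binary tree. Weak weak K\"onig's lemma ($\wwkl$) is its restriction to trees of positive measure. Both have $\omega$-models without hyperimmune sets~\cite{JSo}.

\subsection{Genericity and the finite intersection principle}

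The finite intersection principle ($\fip$) of Dzhafarov and Mummert~\cite{DM} states that every nontrivial family of sets has a maximal subfamily with the finite intersection property. It turned out to be a genericity principle.

\begin{definition}[Genericity]
A real $Z$ is \emph{1-generic relative to $X$} if, for every $X$-c.e.\ set $W$ of binary strings, some initial segment of $Z$ belongs to $W$ or has no extension in $W$. The principle $\gen$ says that such a real exists for every $X$.
\end{definition}

Building on~\cite{DDGT}, Cholak, Downey and Igusa~\cite[Theorem 5.8]{CDI} proved that $\rca \vdash \fip \leftrightarrow \gen$. Cintioli~\cite{Cin} recently extended the equivalence to the pairwise intersection principle. These statements follow from the atomic model theorem ($\amt$), see~\cite{Hir}.

Hirschfeldt, Shore and Slaman~\cite{HSS} asked whether $\coh$ implies $\amt$. Patey~\cite{Pat} proved that even $\coh \wedge \emo \wedge \wkl$ does not, by building an $\omega$-model whose functions are dominated by one $\Delta^0_2$ function. Such a bound is compatible with the presence of 1-generic sets, and his paper ends with the following question.

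\begin{question}[Patey~\cite{Pat}]
Is $\fip$ a consequence of $\coh$ over $\rca$?
\end{question}

We show that it is not, even in the presence of weak K\"onig's lemma.

\begin{theorem}[Main theorem]\label{thm:main}
There is an $\omega$-model of $\rca \wedge \coh \wedge \wkl$ containing no 1-generic set. Hence $\coh \wedge \wkl$ does not imply $\fip$ over $\rca$.
\end{theorem}

We obtain a complete description of the rates of growth in this model (Theorem~\ref{thm:structure}). The model is generated by a chain $A_0 <_T A_1 <_T \cdots$, and each of its members computes some $A_n$ and is hyperimmune-free relative to it. Without $\wkl$, the Turing degrees themselves can be made to form a chain.

\begin{theorem}\label{thm:linear}
There is an $\omega$-model of $\rca \wedge \coh$ whose Turing degrees have order type $\omega$. Hence $\coh$ does not prove the existence of two Turing incomparable sets.
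\end{theorem}

The analogous statement for diagonally non-computable functions is a theorem of Cai, Greenberg and McInerney~\cite{CGM}. Our last result shows that, in contrast with the separation from $\amt$, the main theorem becomes false when $\emo$ is added.

\begin{theorem}\label{thm:em}
$\rca \vdash \semo \wedge \wwkl \to \fip$.
\end{theorem}

In particular, the model of $\coh \wedge \emo \wedge \wkl$ built in~\cite{Pat} satisfies $\fip$. We do not settle whether $\emo$ alone implies $\fip$.

We introduce the forcing notion in section~\ref{sect:linear} and first apply it to Theorem~\ref{thm:linear}. That argument relies on traceability, which PA degrees do not have. Section~\ref{sect:relay} develops a replacement, and section~\ref{sect:separation} deduces the main theorem. Section~\ref{sect:em} proves Theorem~\ref{thm:em} and can be read independently.

\subsection{Definitions and notation}

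\emph{Strings, functionals}. We write $\sigma \prec \tau$ if $\sigma$ is a proper initial segment of $\tau$. For a set $X$ and $d \in \omega^\omega$, $X \oplus d$ is the join of $X$ with the graph of $d$, coded so that $(X \oplus d) \uh n$ depends only on $X$ and $d \uh n$. Given a Turing functional $\Gamma$ and $\sigma \in \omega^{<\omega}$, let $\Gamma^{X \oplus \sigma}$ be the longest string $\gamma$ of length at most $|\sigma|$ such that, for each $x < |\gamma|$, the computation on $x$ halts within $|\sigma|$ steps, uses only $X$ and $\sigma$, and has value $\gamma(x) \leq |\sigma|$. This string is $X$-computable from $\sigma$ and increases with $\sigma$. The function $\Gamma^{X \oplus d}$ is total if and only if the strings $\Gamma^{X \oplus d \uh n}$ have unbounded length.

\emph{Growth}. A function $g$ \emph{majorizes} $f$ if $g(x) \geq f(x)$ for all $x$, and \emph{dominates} $f$ if this holds for almost all $x$. We write $f \wedge g$ and $f \vee g$ for the pointwise minimum and maximum. A set $Y \geq_T A$ is \emph{hyperimmune-free relative to $A$} if every $Y$-computable function is majorized by an $A$-computable one.

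\emph{Models}. We identify the $\omega$-models of $\rca$ with the Turing ideals. We use four classical facts in relativized form.
\begin{itemize}
\item[(K1)] For every $A$, some $X \geq_T A$ is both of PA degree and hyperimmune-free relative to $A$~\cite{JSo}.
\item[(K2)] If $d$ dominates every $A$-computable function, then $(A \oplus d)' \geq_T A''$~\cite{Mar}. Hence $A \oplus d$ computes a cohesive set for every uniformly $A$-computable sequence~\cite{JSt}.
\item[(K3)] If $Y \geq_T A$ is not hyperimmune-free relative to $A$, then $Y$ computes a real lying in every dense $A$-c.e.\ open subset of $2^\omega$~\cite{Kur83}.
\item[(K4)] If $Z_0 \oplus Z_1$ is 1-generic, then $Z_i$ is 1-generic relative to $Z_{1-i}$~\cite{Yu}. Hence no $Z_{1-i}$-computable function majorizes the principal function of $Z_i$.
\end{itemize}

\section{The weakness of cohesiveness over $\omega$-models}\label{sect:linear}

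By (K2), we can satisfy $\coh$ by repeatedly adding dominating functions. We must do so without adding Cohen generics, as Laver forcing~\cite{Lav} does in set theory.

\subsection{The forcing notion}\label{subsect:forcing}

Fix a set $X$ and let $\Fcal$ be the collection of the total $X$-computable functions. Given $c \in \Fcal$ and $\sigma, \tau \in \omega^{<\omega}$, we call $\tau$ a \emph{$c$-extension} of $\sigma$ if $\sigma \prec \tau$ and $\tau(x) \geq c(x)$ whenever $|\sigma| \leq x < |\tau|$.

\begin{definition}
A \emph{condition over $X$} is a family $T = (T_c : c \in \Fcal)$ of non-empty $X$-c.e.\ subsets of $\omega^{<\omega}$ such that, for all $c, c' \in \Fcal$, every $\sigma \in T_c$ has a $(c \wedge c')$-extension in $T_{c'}$.

A condition $S$ \emph{extends} $T$ if $\bigcup_c S_c \subseteq \bigcup_c T_c$. A function $d$ \emph{satisfies} $T$ if infinitely many initial segments of $d$ lie in $\bigcup_c T_c$. A condition \emph{forces} a property if every function satisfying it has that property.
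\end{definition}

The strings of $T_c$ are those from which we know how to continue at speed $c$, and the definition asks that we can always change speed. No uniformity in $c$ is required. The family given by $T_c = \omega^{<\omega}$ is a condition.

\begin{lemma}[Restriction]\label{lem:restriction}
Let $T$ be a condition and $\sigma \in T_c$. For $c' \in \Fcal$, let $T^{[\sigma,c]}_{c'}$ be the set of the $c$-extensions of $\sigma$ in $T_{c \vee c'}$. Then $T^{[\sigma,c]}$ is a condition extending $T$, which forces that $d$ extends $\sigma$ and dominates $c$. Each of its strings has a $c$-extension in $T_c$.
\end{lemma}
\begin{proof}
As $c \wedge (c \vee c') = c$, each $T^{[\sigma,c]}_{c'}$ is non-empty and the last assertion holds. A string in $T^{[\sigma,c]}_{c'}$ has a $(c \vee (c' \wedge c''))$-extension in $T_{c \vee c''}$. This is a $(c' \wedge c'')$-extension lying in $T^{[\sigma,c]}_{c''}$. The rest is immediate.
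\end{proof}

\begin{lemma}[Genericity]\label{lem:genericity}
Let $P_0, P_1, \dots$ be properties such that, for each $n$, every condition has an extension forcing $P_n$. Then some function dominating all the members of $\Fcal$ has all these properties.
\end{lemma}
\begin{proof}
List $\Fcal$ as $c_0, c_1, \dots$ and start with any condition $T^0$. Given $T^n$, take an extension $S^n$ forcing $P_n$ and a string $\sigma_n \in S^n_{c_n}$, and let $T^{n+1} = (S^n)^{[\sigma_n, c_n]}$. Then $\sigma_0 \prec \sigma_1 \prec \cdots$, and $d = \bigcup_n \sigma_n$ satisfies every $S^n$ and every $T^n$.
\end{proof}

A functional $\Gamma$ is \emph{total on $T$} if, for all $c$ and $t$, every $\sigma \in T_c$ has a $c$-extension $\tau \in T_c$ with $|\Gamma^{X \oplus \tau}| > t$.

\begin{lemma}[Totality]\label{lem:totality}
If $\Gamma$ is not total on $T$, then some extension of $T$ forces $\Gamma^{X \oplus d}$ to be partial.
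\end{lemma}
\begin{proof}
Let $c$, $t$ and $\sigma$ be a counterexample. By the last assertion of Lemma~\ref{lem:restriction}, $|\Gamma^{X \oplus \tau}| \leq t$ for every string $\tau$ of $T^{[\sigma,c]}$.
\end{proof}

\subsection{Strong minimal covers}

Fix an optimal universal machine without oracle. A \emph{program for} a finite object is a binary string on which this machine outputs the object. Call $A$ \emph{traceable} if, for every $A$-computable function $F$ and almost every $j$, $F(j)$ has a program of length at most $j$. This is a reformulation of c.e.\ traceability, and we use only this form. The empty set is traceable.

Ishmukhametov~\cite{Ish} proved that every c.e.\ traceable degree has a strong minimal cover; see also Lewis~\cite{Lew}. We borrow from that argument the idea of letting the choice among many splittings announce the next value of a traced function. The new point is to keep the ability to change speed.

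\begin{lemma}[Splitting]\label{lem:splitting}
Let $A$ be traceable, $T$ be a condition over $A$, and $\Gamma$ be a functional. Some extension of $T$ forces one of the following about $F = \Gamma^{A \oplus d}$:
\begin{itemize}
\item[(i)] $F$ is partial or $A$-computable;
\item[(ii)] $F \geq_T A \oplus d$, and $F(i)$ has a program of length $O(i^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Gamma^\sigma$ for $\Gamma^{A \oplus \sigma}$. By Lemma~\ref{lem:totality}, we may assume that $\Gamma$ is total on $T$. Suppose that, for some $c$ and $\sigma \in T_c$, the strings $\Gamma^\tau$ are pairwise comparable as $\tau$ ranges over the $c$-extensions of $\sigma$ in $T_c$. Their union is $A$-computable, and $T^{[\sigma,c]}$ forces $F$ to be partial or equal to this union. So we may assume that there are no such $c$ and $\sigma$. By iterating, every $\sigma \in T_c$ has any finite number of $c$-extensions in $T_c$ whose images under $\Gamma$ are pairwise incomparable and as long as we wish.

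\smallskip
\emph{Tables}. A \emph{correct table} is a finite set of \emph{rows} $(\sigma, q, \tau, \gamma, \alpha)$ such that
\begin{itemize}
\item in each row, $\sigma \prec \tau$, $\gamma = \Gamma^\tau$, $\alpha = A \uh |\tau|$, and $q$ is a binary string with $|q| \leq |\Gamma^\sigma| < |\gamma|$;
\item two distinct rows with the same $\sigma$ have different $q$ and incomparable $\gamma$.
\end{itemize}
Correctness is $A$-decidable. For each $c$, we define $A$-computably finite sets $L_c(j) \subseteq T_c$, whose members satisfy $|\Gamma^\sigma| \geq j$, and correct tables $D(c,c,j)$. Let $L_c(0) = \emptyset$. For each $\sigma \in L_c(j)$ and each $q$ of length at most $j$, the table $D(c,c,j)$ has a row $(\sigma, q, \tau, \gamma, \alpha)$ in which $\tau \in T_c$ is a $c$-extension of $\sigma$. The set $L_c(j+1)$ consists of these strings $\tau$ and, for each of the first $j+1$ strings enumerated in $T_c$, one $c$-extension $\tau \in T_c$ of that string with $|\Gamma^\tau| > j$. Put $J(c,c,j) = j+1$.

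For $c' \neq c$, search for $J = J(c,c',j) > j$ such that every $\sigma \in L_c(j)$ has a $(c \wedge c')$-extension $\sigma^* \in L_{c'}(J-1)$. The search ends because every string of $T_{c'}$ has a $c'$-extension in $L_{c'}(k)$ for all large $k$. Let $D(c,c',j)$ consist of the rows $(\sigma, q, \tau, \gamma, \alpha)$ such that $\sigma \in L_c(j)$, $|q| \leq j$ and $(\sigma^*, q, \tau, \gamma, \alpha) \in D(c',c',J-1)$.

Thus for all $c, c'$, the table $D(c,c',j)$ is correct and $A$-computable from $j$. For each $\sigma \in L_c(j)$ and $|q| \leq j$, it has a row leading to a $(c \wedge c')$-extension of $\sigma$ in $L_{c'}(J(c,c',j))$. Since $A$ is traceable, there is $j_{c,c'} \geq 1$ such that for all $j \geq j_{c,c'}$,
\begin{equation}\label{eq:short}
D(c,c',j+1) \text{ and } D(c',c',J(c,c',j)) \text{ have programs of length at most } j.
\end{equation}

\smallskip
\emph{The extension}. Call $(\tau, q)$ a \emph{successor} of $(\sigma, p)$ if $p$ is a program for a correct table with a row starting with $\sigma, q, \tau$. Choose any $c_* \in \Fcal$, let $j_* = j_{c_*,c_*}$, and fix $\sigma_0 \in L_{c_*}(j_*)$ and a program $p_0$ for $D(c_*,c_*,j_*)$. For $j \geq j_{c,c}$, a \emph{$(c,j)$-state} is a pair $(\sigma, p)$, obtained from $(\sigma_0, p_0)$ by finitely many successor steps, such that $\sigma \in L_c(j)$ and $p$ is a program for $D(c,c,j)$. Let $S_c$ be the set of the strings $\sigma$ occurring in a $(c,j)$-state for some $j$. It is an $A$-c.e.\ subset of $T_c$.

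Consider a $(c,j)$-state and some $c'$. By~\eqref{eq:short}, one of its successors is a $(c,j+1)$-state. Repeating this, we may assume $j \geq \max(j_{c,c'}, j_{c',c'})$. Pass to a successor whose second component is a program for $D(c,c',j+1)$. Then pass to a successor whose second component is a program for $D(c',c',J)$, where $J = J(c,c',j+1)$. Both steps are possible by~\eqref{eq:short}. We have reached a $(c',J)$-state by a $(c \wedge c')$-extension. As $(\sigma_0,p_0)$ is a $(c_*,j_*)$-state, every $S_c$ is non-empty. So $S$ is a condition extending $T$.

\smallskip
\emph{Verification}. Let $d$ satisfy $S$. Each pair has finitely many successors, so K\"onig's lemma gives an infinite chain of successors $(\sigma_0, p_0), (\sigma_1, p_1), \dots$ with $\sigma_k \prec d$ for all $k$. The lengths $|\Gamma^{\sigma_k}|$ strictly increase, so $F$ is total. Given $(\sigma_k, p_k)$, run $p_k$ and look for the unique row starting with $\sigma_k$ for which $\gamma \prec F$. This row provides $(\sigma_{k+1}, p_{k+1})$ and $A \uh |\sigma_{k+1}|$. Therefore $F \geq_T A \oplus d$.

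Last, suppose $|\Gamma^{\sigma_k}| \leq i < |\Gamma^{\sigma_{k+1}}|$. Then $k \leq i$, and $p_1, \dots, p_{k+1}$ have length at most $i$. These strings determine the successive rows without any oracle, so together with $i$ they determine $F(i)$. Thus $S$ forces (ii).
\end{proof}

\subsection{Construction}

\begin{theorem}\label{thm:cover}
For every traceable $A$, there is a function $d$ dominating every $A$-computable function, such that $A \oplus d$ is traceable and every $Y <_T A \oplus d$ is $A$-computable.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:genericity} and~\ref{lem:splitting}, take a dominating $d$ for which (i) or (ii) holds of every functional. Only traceability remains to be checked. In both cases, if $F \leq_T A \oplus d$ is total, then $F(i)$ has a program of length at most $i^3$ for almost all $i$. Apply this to $i \mapsto F \uh (i+1)^4$. For $i^4 \leq j < (i+1)^4$, we get a program for $F(j)$ of length $i^3 + O(\log j)$, which is at most $j$ when $j$ is large.
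\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Start with $B_0 = \emptyset$ and let $B_{n+1} = B_n \oplus d_n$, where $d_n$ is given by Theorem~\ref{thm:cover} for $B_n$. The ideal generated by $B_0 <_T B_1 <_T \cdots$ satisfies $\coh$ by (K2). By induction on $n$, every $B_n$-computable set has the degree of some $B_k$ with $k \leq n$.
\end{proof}

\section{The relay framework}\label{sect:relay}

The degrees of a model of $\wkl$ are not linearly ordered, so we cannot ask every new set to compute the generic function. We will ask it only of the sets which exhibit a new rate of growth. This section defines a property of a set $A$ which expresses this in an iterable way, and proves that it can be preserved.

\subsection{Tests and relays}

An \emph{$A$-test} is an $A$-computable family $U$ of clopen sets $U_i[t] \subseteq 2^\omega$, given by canonical indices, with $U_i[t] \subseteq U_i[t+1]$. Put $U_i = \bigcup_t U_i[t]$. A real $Z$ is \emph{$b$-punctual for $U$ on $I \subseteq \omega$} if $Z \in U_i[b(i)]$ for every $i \in I$. It is \emph{eventually $A$-punctual} if it is $b$-punctual on a cofinite set for some $A$-computable $b$.

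Fix a computable bijection which lets every integer $m$ code a triple $\tuple{a, n, \beta} \in \omega \times \omega \times 2^{<\omega}$, in such a way that $a, n, |\beta| \leq m$. We write $\beta(m)$ for the last component.

\begin{definition}[Relay]\label{def:relay}
An $A$-test $U$ is a \emph{relay for $A$} if
\begin{itemize}
\item[(a)] each $U_i$ is dense;
\item[(b)] for each $A$-computable $b$ and each $p$, the reals which are $b$-punctual on $[p, \infty)$ form a nowhere dense set;
\item[(c)] for each $A$-computable $b$, there are a functional $\Psi$ and an $A$-computable sequence $m_0 < m_1 < \cdots$ such that for all $k$, $\beta(m_k) = A \uh k$, and
\[
\Psi^Z(m_k) = m_{k+1} \quad \text{for every $Z$ which is $b$-punctual on } [b(m_k), m_{k+1}).
\]
\end{itemize}
\end{definition}

Nothing is assumed of $Z$ on the \emph{gap} $[m_k, b(m_k))$. The next iteration will use these gaps. Note that if the conclusion of (c) holds for $b$, then it holds for every function majorized by $b$.

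\begin{lemma}\label{lem:punctual}
If an $A$-test satisfies (c), then every eventually $A$-punctual real computes $A$. If moreover $A$ is not computable, then (b) holds.
\end{lemma}
\begin{proof}
Let $Z$ be $b$-punctual on $[p, \infty)$ and apply (c) to $x \mapsto \max(b(x), p)$. Iterating $\Psi^Z$ from $m_0$ gives every $m_k$, hence $A$. The sets in (b) are closed. If $A$ is not computable, they have no computable member, so they have empty interior.
\end{proof}

\begin{lemma}\label{lem:base}
The test $U_i[t] = \{ Z : (\exists x \in [i,t))\, Z(x) = 1 \}$ is a relay for $\emptyset$.
\end{lemma}
\begin{proof}
Properties (a) and (b) are clear. For (c), take any increasing computable sequence with $\beta(m_k) = 0^k$ and let $\Psi$ ignore its oracle.
\end{proof}

A dominating function lets us measure how long a real takes to miss each $A$-computable deadline. This gives the test of the next iteration.

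\begin{definition}[Derived test]
Let $U$ be an $A$-test and $d \in \omega^\omega$. The set $V^d_i[t]$ consists of the $Z \in U_i[t]$ such that, for every $e \leq i$, there is some $x \in [i,t)$ for which either
\begin{itemize}
\item $\Phi^A_e(x)$ does not halt within $d(x)$ steps, or
\item it does, and $Z \notin U_x[\Phi^A_e(x)]$.
\end{itemize}
\end{definition}

This is an $(A \oplus d)$-test. Since $V^d_i[t]$ depends only on $A$ and $d \uh t$, we may write $V^\sigma_i[t]$ when $t \leq |\sigma|$.

\begin{lemma}\label{lem:derived}
If $Z \in \bigcap_i U_i$ is not eventually $A$-punctual for $U$, then $Z \in \bigcap_i V^d_i$. In particular, if $U$ is a relay for $A$, then each $V^d_i$ is dense.
\end{lemma}
\begin{proof}
Fix $e \leq i$. If $\Phi^A_e(x)$ halts within $d(x)$ steps for all $x \geq i$, then $\Phi^A_e$ agrees on $[i,\infty)$ with a total $A$-computable function, so $Z \notin U_x[\Phi^A_e(x)]$ for some $x \geq i$. Hence $Z \in V^d_i[t]$ for large $t$. Under (a) and (b), the hypothesis holds of comeager many reals.
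\end{proof}

The rest of the section proves the following preservation theorem.

\begin{theorem}\label{thm:preservation}
Let $U$ be a relay for $A$ and let $X \geq_T A$ be hyperimmune-free relative to $A$. There is a function $d$, dominating every $X$-computable function, such that $V^d$ is a relay for $X \oplus d$.
\end{theorem}

Fix such $U$, $A$ and $X$. From now on, conditions are over $X$. The theorem reduces to one density lemma.

\begin{lemma}[Relay lemma]\label{lem:relay}
For every condition $T$ and functional $\Gamma$, some extension of $T$ forces the following: if $b = \Gamma^{X \oplus d}$ is total and some real is $b$-punctual for $V^d$ on $\omega$, then the conclusion of (c) holds for $X \oplus d$, $V^d$ and $b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:preservation} from Lemma~\ref{lem:relay}]
By Lemma~\ref{lem:genericity}, take a dominating $d$ having the above property for every $\Gamma$. Property (a) holds by Lemma~\ref{lem:derived}. So, by finite extensions, $X \oplus d$ computes a real $Z_0 \in \bigcap_i V^d_i$ and a function $b_0$ such that $Z_0$ is $b_0$-punctual on $\omega$. Given any $b \leq_T X \oplus d$, the conclusion of (c) holds for $b \vee b_0$, hence for $b$. As $d$ is not computable, (b) follows from Lemma~\ref{lem:punctual}.
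\end{proof}

\subsection{The strategy}

A real $Z$ which is $b$-punctual for $V^d$ acts as a channel on which $d$ can write. While $d$ grows slowly, $b$ stays below an $A$-computable threshold $s$, so $Z$ is $s$-punctual for $U$. When $d$ exceeds the running time of $s$ for long enough, $Z$ has to miss a deadline of $s$. By choosing when to speed up, $d$ therefore sends a number to every such $Z$ at once.

Reading this number requires the oracle $A$, which $Z$ is not given. So we send it during a gap of the relay $U$, and then slow down until $Z$ has computed enough of $A$ to read it. Each number carries one bit of $X \oplus d$ and the parameters of the next round. The reader never needs $X$, because $X$ affects only the time taken by our searches, and this has an $A$-computable bound.

We now fix $T$ and $\Gamma$. By Lemma~\ref{lem:totality}, we may assume that $\Gamma$ is total on $T$. Write $b^\sigma$ for $\Gamma^{X \oplus \sigma}$. For $I \subseteq [0, |b^\sigma|)$, call $Z$ \emph{$\sigma$-punctual on $I$} if $Z \in V^\sigma_i[b^\sigma(i)]$ for all $i \in I$. This defines a clopen set which is $X$-computable from $\sigma$ and $I$, and which does not change when $\sigma$ is extended.

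\subsection{Thresholds and signals}

List $\Fcal$ without repetition as $c_0, c_1, \dots$, and let $\Fcal_r = \{c_0, \dots, c_r\}$. For each $c$, fix an $X$-computable enumeration of $T_c$ by finite sets $T_c[0] \subseteq T_c[1] \subseteq \cdots$, where the strings of $T_c[t]$ have length at most $t$.

Every $\sigma \in T_c$ has a \emph{default continuation} $\sigma \prec \sigma^{c,0} \prec \sigma^{c,1} \prec \cdots$. Here $\sigma^{c,t}$ is the first $c$-extension $\tau$ of the preceding string to be enumerated in $T_c$ with $|b^\tau| > t$. The function $b_{\sigma,c} = \bigcup_t b^{\sigma^{c,t}}$ is total. For fixed $c$, it is $X$-computable uniformly in $\sigma \in T_c$.

\begin{lemma}\label{lem:signals}
For every $r$, there are $A$-computable functions $s_r$ and $f_r$, with $f_r$ increasing and $f_r(t) > t$, such that for all $c, c' \in \Fcal_r$, all $t$ and all $\sigma \in T_c[t]$:
\begin{itemize}
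\item[(1)] $b_{\sigma,c}(x) \leq s_r(x)$ for every $x \geq t$;
\item[(2)] $\sigma^{c,t} \in T_c[f_r(t)]$;
\item[(3)] $\sigma^{c,t}$ has a $(c \wedge c')$-extension $\rho \in T_{c'}[f_r(t)]$ such that, whenever $Z$ is $\rho$-punctual on $[t, |b^\rho|)$, there is some $x \in [t, |\rho|)$ with $Z \notin U_x[s_r(x)]$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $x \mapsto \max\{ b_{\sigma,c}(x) : c \in \Fcal_r,\ \sigma \in T_c[x] \}$ is $X$-computable. Let $s_r = \Phi^A_e$ be an $A$-computable function majorizing it. This gives (1).

We next find a string $\rho \in T_{c'}$ as in (3), ignoring the stage at which it is enumerated. Let $c^+ \in \Fcal$ majorize $c$, $c'$ and the running time of $\Phi^A_e$. Choose in turn
\begin{itemize}
\item a $c$-extension $\tau \in T_{c^+}$ of $\sigma^{c,t}$, of some length $i \geq \max(e,t)$;
\item a $c^+$-extension $\tau' \in T_{c^+}$ of $\tau$ with $|b^{\tau'}| > i$;
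\item a $c'$-extension $\rho \in T_{c'}$ of $\tau'$.
\end{itemize}
The first and last choices are possible because $T$ is a condition, and the second because $\Gamma$ is total on $T$. Let $u = b^{\tau'}(i) \leq |\tau'|$. If $Z$ is $\rho$-punctual on $[t, |b^\rho|)$, then $Z \in V^\rho_i[u]$. For every $x \in [i,u)$ we have $\rho(x) \geq c^+(x)$, so $\Phi^A_e(x)$ halts within $\rho(x)$ steps. By definition of the derived test, $Z \notin U_x[s_r(x)]$ for some $x \in [i,u)$.

The requirement on $\rho$ is an inclusion of clopen sets, so it is $X$-decidable. Hence $X$ computes from $t$ a stage by which the strings needed in (2) and (3) are enumerated, for the finitely many relevant $c, c', \sigma$. Let $f_r$ be an increasing $A$-computable function majorizing this stage and $t+1$.
\end{proof}

Say that $Z$ is \emph{$r$-late at $x$} if $Z \notin U_x[s_r(x)]$. We write $f_r^j$ for the $j$th iterate of $f_r$. Choose an increasing $A$-computable $g_r$ majorizing $s_r$ and the identity, such that
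\begin{equation}\label{eq:gap}
g_r(n) \geq f_r^{m+2}(m) \quad \text{for every } m = \tuple{a,n,\beta} \text{ with } a, |\beta| \leq n.
\end{equation}
Apply property (c) of $U$ to $g_r$. Let $\Theta_r$ be the resulting functional and $N_r$ the range of the resulting sequence. Thus $N_r$ is $A$-computable, the strings $\beta(u)$ for $u \in N_r$ are longer and longer initial segments of $A$, and for consecutive elements $u < u^+$ of $N_r$,
\begin{equation}\label{eq:theta}
\Theta_r^Z(u) = u^+ \quad \text{whenever $Z$ is $g_r$-punctual for $U$ on } [g_r(u), u^+).
\end{equation}
Last, let $a_r$ be an integer coding $r$, an index of $\Theta_r$, and indices of $N_r$, $s_r$ and $f_r$ relative to $A$. The map $r \mapsto a_r$ is injective. It need not be effective.

\subsection{The decoder}

We define a single functional $\Psi$, which is given an index of $U$ relative to $A$. We describe $\Psi^Z(m)$ for $m = \tuple{a_r, n, \beta}$. On other inputs, it follows the same instructions with whatever indices it decodes, and it may diverge.

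Whenever the computation needs a bit of $A$, it generates the sequence
\begin{equation}\label{eq:sequence}
n,\ \Theta_r^Z(n),\ \Theta_r^Z(\Theta_r^Z(n)),\ \dots
\end{equation}
until it meets a term $u$ such that $\beta(u)$ is long enough, and reads the bit from $\beta(u)$. It has four steps.
\begin{itemize}
\item[(D1)] Compute $t_j = f_r^{j+1}(m)$ for $j \leq m+1$, and the clopen sets $U_x[s_r(x)]$ for $x < t_{m+1}$.
\item[(D2)] Find the least $x \in [t_0, t_{m+1})$ at which $Z$ is $r$-late, and the $j$ such that $t_j \leq x < t_{j+1}$. Write $j = 2a' + \epsilon$ with $\epsilon < 2$, and decode $a'$ as $a_{r'}$.
\item[(D3)] Compute the least $n^* \in N_{r'}$ with $n^* \geq t_{m+1}$. Let $q$ be the last term of~\eqref{eq:sequence} generated so far.
\item[(D4)] Generate $n^*, \Theta_{r'}^Z(n^*), \Theta_{r'}^Z(\Theta_{r'}^Z(n^*)), \dots$ up to the first term $n' \geq q$. Output $\tuple{a', n', \beta\epsilon}$.
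\end{itemize}
Only (D1) and (D3) use bits of $A$. The purpose of (D4) is to make the output exceed every position at which the punctuality of $Z$ was needed.

A string $\tau$ \emph{certifies} the pair $(m, m')$ if
\begin{itemize}
\item $m < m' < |b^\tau|$ and $\beta(m') = (X \oplus \tau) \uh (|\beta(m)| + 1)$;
\item $\Psi^Z(m) = m'$ for every $Z$ which is $\tau$-punctual on $[b^\tau(m), m')$.
\end{itemize}
The second clause says that a clopen set is included in a c.e.\ open set. By compactness, certification is an $X$-c.e.\ relation. It is preserved when $\tau$ is extended.

\subsection{Construction}

Fix $\sigma_* \in T_{c_0}$, and $n_* \in N_0$ such that $n_* > 2a_0$ and $\sigma_* \in T_{c_0}[n_*]$. Let $m_0 = \tuple{a_0, n_*, \varepsilon}$, where $\varepsilon$ is the empty string. A string $\sigma$ \emph{reaches} $m$ if there is a finite sequence from $m_0$ to $m$ whose consecutive pairs are all certified by $\sigma$. In that case $\beta(m)$ is an initial segment of $X \oplus \sigma$.

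\begin{definition}
Let $c \in \Fcal_r$. A pair $(\sigma, m)$ is a \emph{$(c,r)$-position} if
\begin{itemize}
\item $m = \tuple{a_r, n, \beta}$, where $n \in N_r$, $2a_r < n$ and $|\beta| \leq n$;
\item $\sigma \in T_c[f_r(m)]$, $|b^\sigma| > m$, and $\sigma$ reaches $m$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:signals}(2), $(\sigma_*^{c_0, m_0}, m_0)$ is a $(c_0, 0)$-position.

\begin{lemma}[Progress]\label{lem:progress}
Let $(\sigma, m)$ be a $(c,r)$-position, let $c' \in \Fcal_r \cap \Fcal_{r'}$, and suppose $2a_{r'} < m$. There is a $(c',r')$-position $(\tau, m')$ such that $m' > m$ and $\tau$ is a $(c \wedge c')$-extension of $\sigma$.
\end{lemma}
\begin{proof}
Write $m = \tuple{a_r, n, \beta}$ and let $t_0, \dots, t_{m+1}$ be as in (D1). Since $|\sigma| > m \geq |\beta|$, the bit $\epsilon = (X \oplus \sigma)(|\beta|)$ is defined. We send the number $j = 2a_{r'} + \epsilon \leq m$.

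Consider the \emph{ideal run} of $\Psi$ on $m$, in which $\Theta_r^Z$ and $\Theta_{r'}^Z$ are replaced by the successor functions of $N_r$ and $N_{r'}$, and in which (D2) returns $j$. This run does not involve $Z$, reads correct bits of $A$, and halts. Let $n^*$, $q$, $n'$ and $m' = \tuple{a_{r'}, n', \beta\epsilon}$ be the values it produces. Then
\[
n' \in N_{r'}, \qquad m' \geq n' \geq \max(q, t_{m+1}) > m.
\]
In particular $2a_{r'} < n'$ and $|\beta\epsilon| \leq n'$.

We have $\sigma \in T_c[t_0] \subseteq T_c[t_j]$. Apply Lemma~\ref{lem:signals}(3) with $t = t_j$ to get an extension $\rho \in T_{c'}[t_{j+1}]$ of $\sigma^{c,t_j}$, and put $\tau = \rho^{c',m'}$. This is a $(c \wedge c')$-extension of $\sigma$ with $|b^\tau| > m'$. Since $\rho \in T_{c'}[m']$ and $c' \in \Fcal_{r'}$, Lemma~\ref{lem:signals}(2) gives $\tau \in T_{c'}[f_{r'}(m')]$.

It remains to show that $\tau$ certifies $(m,m')$. The first clause holds by the choice of $\epsilon$. Let $Z$ be $\tau$-punctual on $[b^\tau(m), m')$. As $b^\tau(m) \leq |\sigma| \leq t_0$, it is $\tau$-punctual on $[t_0, m')$. In particular $Z \in U_x[b^\tau(x)]$ for all $x$ in this interval. We examine three parts of it.
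\begin{itemize}
\item For $x \in [t_0, t_j)$, we have $b^\tau(x) = b_{\sigma,c}(x) \leq s_r(x)$ by Lemma~\ref{lem:signals}(1). So $Z$ is not $r$-late at $x$.
\item Since $|b^\rho| \leq |\rho| \leq t_{j+1} \leq m'$, the choice of $\rho$ makes $Z$ $r$-late at some $x \in [t_j, t_{j+1})$.
\item For $x \in [t_{m+1}, m')$, we have $b^\tau(x) = b_{\rho,c'}(x) \leq \min(s_r(x), s_{r'}(x))$, by Lemma~\ref{lem:signals}(1) for both $r$ and $r'$. So $Z$ is both $g_r$-punctual and $g_{r'}$-punctual for $U$ on $[t_{m+1}, m')$.
\end{itemize}
Suppose the ideal run steps from $u$ to $u^+$ in $N_r$. Then $g_r(u) \geq g_r(n) \geq t_{m+1}$ by~\eqref{eq:gap}, and $u^+ \leq q \leq m'$. Suppose instead that it steps from $u$ to $u^+$ in $N_{r'}$ during (D4). Then $g_{r'}(u) \geq u \geq n^* \geq t_{m+1}$ and $u^+ \leq n' \leq m'$. In both cases, the third item and~\eqref{eq:theta} show that the corresponding functional with oracle $Z$ makes the same step. By the first two items, (D2) returns $j$. So the run of $\Psi^Z(m)$ is the ideal run, and $\Psi^Z(m) = m'$.
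\end{proof}

\begin{proof}[Proof of the relay lemma]
Let $S_{c_r}$ be the set of the strings $\sigma$ such that $(\sigma, m)$ is a $(c_r, r)$-position for some $m$. For each fixed $r$, this is an $X$-c.e.\ subset of $T_{c_r}$.

Take a $(c_r, r)$-position and any $r'$, and let $r^* = \max(r,r')$. Apply Lemma~\ref{lem:progress} repeatedly, keeping $c_r$ and $r$, until $m > 2\max(a_{r^*}, a_{r'})$. One more application gives a $(c_r, r^*)$-position, and another gives a $(c_{r'}, r')$-position. The final string is a $(c_r \wedge c_{r'})$-extension of the first. Since a $(c_0,0)$-position exists, every $S_c$ is non-empty. So $S$ is a condition extending $T$.

Let $d$ satisfy $S$. An integer $m$ determines $r$, so it forms a $(c_r,r)$-position with only finitely many strings, all in $T_{c_r}[f_r(m)]$. Hence the initial segments of $d$ reach infinitely many integers.

Suppose that $b = \Gamma^{X \oplus d}$ is total and that $Z_0$ is $b$-punctual for $V^d$ on $\omega$. If an initial segment of $d$ certifies $(m,m')$, then $m' = \Psi^{Z_0}(m)$, so $m'$ is determined by $m$. It follows that there is a unique infinite sequence $m_0 < m_1 < \cdots$ whose consecutive pairs are certified by initial segments of $d$. We can compute it from $X \oplus d$ by searching for the certificates. By definition of certification, $\beta(m_k) = (X \oplus d) \uh k$, and $\Psi^Z(m_k) = m_{k+1}$ whenever $Z$ is $b$-punctual for $V^d$ on $[b(m_k), m_{k+1})$. This is the conclusion of (c).
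\end{proof}

\section{Separating combined principles from $\fip$}\label{sect:separation}

We now iterate Theorem~\ref{thm:preservation}.

\begin{theorem}\label{thm:structure}
There are sets $\emptyset = A_0 <_T A_1 <_T \cdots$ such that
\begin{itemize}
\item[(i)] $A_{n+1}$ is of PA degree relative to $A_n$ and computes a function dominating every $A_n$-computable function;
\item[(ii)] for every $Y$ in the Turing ideal $\Mcal$ generated by these sets, there is an $n$ such that $Y \geq_T A_n$ and $Y$ is hyperimmune-free relative to $A_n$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $U^0$ be the relay for $\emptyset$ of Lemma~\ref{lem:base}. Given a relay $U^n$ for $A_n$, take $X_n \geq_T A_n$ as in (K1), and then $d_n$ as in Theorem~\ref{thm:preservation}. Let $A_{n+1} = X_n \oplus d_n$ and let $U^{n+1}$ be the test derived from $U^n$ and $d_n$. It is a relay for $A_{n+1}$. Property (i) is immediate.

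Let $Y \in \Mcal$, and let $n$ be greatest such that $A_n \leq_T Y$. Suppose that $Y$ is not hyperimmune-free relative to $A_n$. By (K3), some $Z \leq_T Y$ lies in every dense $A_n$-c.e.\ open set. We prove by induction on $k \geq n$ that
\begin{equation}\label{eq:late}
Z \in \textstyle\bigcap_i U^k_i \quad \text{and $Z$ is not eventually $A_k$-punctual for $U^k$.}
\end{equation}
For $k = n$, this follows from properties (a) and (b) of a relay. Assume it for $k$. By Lemma~\ref{lem:derived}, $Z \in \bigcap_i U^{k+1}_i$. If $Z$ were eventually $A_{k+1}$-punctual for $U^{k+1}$, then Lemma~\ref{lem:punctual} would give $Y \geq_T Z \geq_T A_{k+1} \geq_T A_{n+1}$, against the choice of $n$.

Now take $k \geq n$ with $Y \leq_T A_k$. The function sending $i$ to the least $t$ such that $Z \in U^k_i[t]$ is total and $A_k$-computable. This contradicts~\eqref{eq:late}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
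By (i) and (K2), $\Mcal \models \wkl \wedge \coh$. Suppose that $Z_0 \oplus Z_1 \in \Mcal$ is 1-generic. Let $n_0$ and $n_1$ be given by (ii) for $Z_0$ and $Z_1$, and say $n_0 \leq n_1$. The principal function of $Z_0$ is majorized by a function computable from $A_{n_0} \leq_T A_{n_1} \leq_T Z_1$. This contradicts (K4).
\end{proof}

The same argument shows that $\coh \wedge \wkl$ does not prove the existence of two sets, each hyperimmune relative to the other. The first level of the construction already has a consequence for the Turing degrees.

\begin{corollary}
There is a PA degree $\mathbf{a}$ with $\mathbf{a}' \geq \mathbf{0}''$ such that every degree strictly below $\mathbf{a}$ is hyperimmune-free. It bounds no 1-generic degree.
\end{corollary}
\begin{proof}
Take the degree of $A_1$. If $Y <_T A_1$, then the integer given by (ii) is $0$.
\end{proof}

\section{The strength of $\emo$ over $\wwkl$}\label{sect:em}

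We prove Theorem~\ref{thm:em}, working in $\rca$. Fix a set $X$. Let $W_0, W_1, \dots$ list the $X$-c.e.\ sets of binary strings, with increasing finite approximations $W_e[s]$. By~\cite{CDI}, it suffices to produce a real which is 1-generic relative to $X$.

We use the fireworks construction, which goes back to Kurtz~\cite{Kur81} and Kautz~\cite{Kau} and was isolated by Rumyantsev and Shen~\cite{RS}. It builds a 1-generic from a random seed, unless it gets stuck waiting. Bienvenu and Porter~\cite{BP} showed that Demuth randomness is enough for such constructions, whereas Martin-L\"of randomness is not. We use a transitive subtournament to cover the bad seeds by a single open set of small measure.

\subsection{Fireworks}

Let $K_e = 2^{27 \cdot 4^e}$. A \emph{seed} is a sequence $v$ with $1 \leq v_e \leq K_e$ for all $e$. We identify the space of seeds with Cantor space and write $\mu$ for the uniform measure.

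The \emph{run} of $v$ maintains a binary string $\sigma$ and, for each $e$, a string $\tau_e$ and a counter. The strings start empty and the counters start at $0$. The run is either \emph{free}, as it is initially, or \emph{waiting for} some $e$. Stage $s$ goes as follows.
\begin{itemize}
\item Suppose the run is waiting for $e$. If $W_e[s]$ contains an extension of $\sigma$, replace $\sigma$ by the least one, declare $e$ \emph{served}, and become free. Otherwise do nothing.
\item Suppose the run is free, and the number of earlier free stages is $\tuple{e,k}$. Append $0$ to $\sigma$. If $e$ is not served and $W_e[s]$ contains an extension of $\tau_e$, then increase the counter of $e$ by one and set $\tau_e = \sigma$. If this increase brings the counter to $v_e$, start waiting for $e$.
\end{itemize}
Here extensions need not be proper. Let $P_e[s]$ be the set of the seeds whose run starts waiting for $e$ before stage $s$. Let $Q_e[s] \subseteq P_e[s]$ be the set of those for which $e$ is served before stage $s$. These are clopen sets, computable from $X$. They increase with $s$ and are empty when $e \geq s$.

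\begin{lemma}\label{lem:free}
If the run of $v$ is free at unboundedly many stages, then the union $Z$ of the values of $\sigma$ is 1-generic relative to $X$.
\end{lemma}
\begin{proof}
Fix $e$. Its counter is non-decreasing and bounded by $v_e$, so it has a final value by $\Sigma^0_1$ induction. If this value is $v_e$, then the run waited for $e$ and became free again, so an initial segment of $Z$ is in $W_e$. Otherwise the final value of $\tau_e$ is an initial segment of $Z$ with no extension in $W_e$, since such an extension would make the counter increase again.
\end{proof}

\begin{lemma}\label{lem:waiting}
$\mu(P_e[s]) \leq \mu(Q_e[s]) + 1/K_e$.
\end{lemma}
\begin{proof}
Let $v \in P_e[s]$ with $v_e > 1$, and obtain $v'$ by subtracting $1$ from $v_e$. The two runs agree up to the stage $s_1$ at which the counter of $e$ reaches $v_e - 1$. There, $v'$ starts waiting with some string $\sigma$, while $v$ sets $\tau_e = \sigma$ and continues. The counter of $v$ increases again at a stage $s_2$ with $s_1 < s_2 < s$, so $W_e[s_2]$ contains an extension of $\sigma$. Hence $v' \in Q_e[s]$. The map $v \mapsto v'$ is injective and preserves measure, and the seeds with $v_e = 1$ have measure $1/K_e$.
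\end{proof}

\subsection{The tournament}

Lerman, Solomon and Towsner~\cite{LST} used 3-cycles to force gaps in transitive subtournaments. We nest such cycles so that a transitive subtournament sees few of the approximations to the measure of $\bigcup_s Q_e[s]$. Put
\[
\chi_e(s) = \lfloor K_e \cdot \mu(Q_e[s]) \rfloor.
\]
This is non-decreasing in $s$, bounded by $K_e$, and equal to $0$ when $e \geq s$.

\begin{lemma}\label{lem:few-values}
$\semo$ gives an infinite set $H$ such that, for every $e$, the function $\chi_e$ takes at most $2^{24 \cdot 4^e}$ values on each finite subset of $H$.
\end{lemma}
\begin{proof}
Since $2^{27} < 3^{18}$, we can write $\chi_e(s)$ with exactly $18 \cdot 4^e$ ternary digits. Let $\alpha_s$ be the concatenation of these blocks for $e = 0, 1, \dots$ All the blocks from the $s$th on are zero, so equality of two such sequences is decidable. For $x \neq y$ with $\alpha_x = \alpha_y$, put $x \to y$ if $x < y$. If $\alpha_x$ and $\alpha_y$ first differ at position $i$, put $x \to y$ if $\alpha_y(i) \equiv \alpha_x(i) + 1 \pmod 3$. This defines a tournament.

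We check that it is stable. Fix $x$. If $\alpha_y = \alpha_x$ for all $y > x$, we are done. Otherwise there is an $e$ such that $\chi_e(y) > \chi_e(x)$ for all large $y$. The sum $\chi_0 + \dots + \chi_e$ is non-decreasing and bounded, so it is eventually constant by $\Sigma^0_1$ induction. From then on, the first $e+1$ blocks of $\alpha_y$ are fixed and differ from those of $\alpha_x$, so they decide whether $x \to y$.

Let $H$ be an infinite transitive set. For a ternary string $\eta$, there are no $x, y, z \in H$ with $\eta 0 \prec \alpha_x$, $\eta 1 \prec \alpha_y$ and $\eta 2 \prec \alpha_z$, since these would form a cycle. Hence, as $s$ ranges over a finite subset of $H$, the sequences $\alpha_s$ have at most $2^\ell$ initial segments of length $\ell$. The value $\chi_e(s)$ is determined by the first $\sum_{i \leq e} 18 \cdot 4^i < 24 \cdot 4^e$ digits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
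Let $H$ be as in Lemma~\ref{lem:few-values} and consider the open set
\[
O = \bigcup_e \bigcup_{s \in H} \big( P_e[s] \setminus Q_e[s] \big).
\]
Suppose that $\chi_e$ is constant on $s_1 < \dots < s_k$. Then the sets $P_e[s_i] \setminus Q_e[s_i]$ are all contained in $P_e[s_k] \setminus Q_e[s_1]$. By Lemma~\ref{lem:waiting}, this set has measure at most
\[
\mu(Q_e[s_k]) - \mu(Q_e[s_1]) + 1/K_e \leq 2/K_e.
\]
Therefore every finite part of the union defining $O$ has measure at most
\[
\sum_e 2^{24 \cdot 4^e} \cdot \frac{2}{K_e} = \sum_e 2^{1 - 3 \cdot 4^e} < \frac12.
\]
By $\wwkl$, there is a seed $v \notin O$. Its run is free at the beginning of every stage in $H$, so Lemma~\ref{lem:free} applies.
\end{proof}

\subsection{Beyond weak K\"onig's lemma}

A relay depends on the ground model only through its rate of growth. This is why $\wkl$ can be added in section~\ref{sect:separation} at no cost. By Theorem~\ref{thm:em}, no method which tolerates $\wkl$ in this way can separate $\emo$ from $\fip$. Indeed, any separating model must fail $\wwkl$. The genericity content of $\emo$ is discussed in~\cite[Section 4]{PatQ}, and the following case is left unresolved here.

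\begin{question}
Is there an $\omega$-model of $\emo$ with no 1-generic set?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP} L. Bienvenu and C. P. Porter. On the interplay between effective notions of randomness and genericity. \emph{J. Symb. Log.} 84, 2019.

\bibitem{BW} A. Bovykin and A. Weiermann. The strength of infinitary Ramseyan principles can be accessed by their densities. \emph{Ann. Pure Appl. Logic} 168, 2017.

\bibitem{CGM} M. Cai, N. Greenberg and M. McInerney. DNR and incomparable Turing degrees. \emph{Forum Math. Sigma} 4, 2016.

\bibitem{CDI} P. Cholak, R. Downey and G. Igusa. Any FIP real computes a 1-generic. \emph{Trans. Amer. Math. Soc.} 369, 2017.

\bibitem{CDHS} P. Cholak, D. Dzhafarov, J. Hirst and T. Slaman. Generics for computable Mathias forcing. \emph{Ann. Pure Appl. Logic} 165, 2014.

\bibitem{CJS} P. Cholak, C. Jockusch and T. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symb. Log.} 66, 2001.

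\bibitem{Cin} P. Cintioli. $\rca$ proves the collapse of the intersection principles hierarchy. arXiv:2611.01571, 2026.

\bibitem{Coo} S. B. Cooper. Minimal degrees and the jump operator. \emph{J. Symb. Log.} 38, 1973.

\bibitem{DDGT} D. Diamondstone, R. Downey, N. Greenberg and D. Turetsky. The finite intersection principle and genericity. \emph{Math. Proc. Cambridge Philos. Soc.} 160, 2016.

\bibitem{DM} D. Dzhafarov and C. Mummert. On the strength of the finite intersection principle. \emph{Israel J. Math.} 196, 2013.

\bibitem{Hir} D. Hirschfeldt. \emph{Slicing the truth}. World Scientific, 2015.

\bibitem{HSS} D. Hirschfeldt, R. Shore and T. Slaman. The atomic model theorem and type omitting. \emph{Trans. Amer. Math. Soc.} 361, 2009.

\bibitem{Ish} S. Ishmukhametov. Weak recursive degrees and a problem of Spector. In \emph{Recursion theory and complexity (Kazan, 1997)}. De Gruyter, 1999.

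\bibitem{JSo} C. Jockusch and R. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.} 173, 1972.

\bibitem{JSt} C. Jockusch and F. Stephan. A cohesive set which is not high. \emph{Math. Logic Quart.} 39, 1993. Correction in vol.~43, 1997.

\bibitem{Kau} S. Kautz. \emph{Degrees of random sets}. PhD thesis, Cornell University, 1991.

\bibitem{Kur81} S. Kurtz. \emph{Randomness and genericity in the degrees of unsolvability}. PhD thesis, University of Illinois, 1981.

\bibitem{Kur83} S. Kurtz. Notions of weak genericity. \emph{J. Symb. Log.} 48, 1983.

\bibitem{Lav} R. Laver. On the consistency of Borel's conjecture. \emph{Acta Math.} 137, 1976.

\bibitem{LST} M. Lerman, R. Solomon and H. Towsner. Separating principles below Ramsey's theorem for pairs. \emph{J. Math. Log.} 13, 2013.

\bibitem{Lew} A. E. M. Lewis. $\Pi^0_1$ classes, strong minimal covers and hyperimmune-free degrees. \emph{Bull. Lond. Math. Soc.} 39, 2007.

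\bibitem{Mar} D. A. Martin. Classes of recursively enumerable sets and degrees of unsolvability. \emph{Z. Math. Logik Grundlagen Math.} 12, 1966.

\bibitem{PatQ} L. Patey. Open questions about Ramsey-type statements in reverse mathematics. \emph{Bull. Symb. Log.} 22, 2016. arXiv:1506.04780.

\bibitem{Pat} L. Patey. Dominating the Erd\H{o}s-Moser theorem in reverse mathematics. \emph{Ann. Pure Appl. Logic} 168, 2017. arXiv:1505.03425.

\bibitem{RS} A. Rumyantsev and A. Shen. Probabilistic constructions of computable objects and a computable version of Lov\'asz local lemma. \emph{Fund. Inform.} 132, 2014.

\bibitem{Yu} L. Yu. Lowness for genericity. \emph{Arch. Math. Logic} 45, 2006.

\end{thebibliography}

\appendix

\section{The local zoo}

The table records whether the principle in each row implies $\amt$ and $\fip$ over $\rca$. Every negative entry is witnessed by an $\omega$-model.

\begin{center}
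\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & $\amt$ & $\fip$ \\ \hline
$\wkl$ & no~\cite{HSS} & no~\cite{JSo,CDI} \\
$\coh$ & no~\cite{Pat} & no (Theorem~\ref{thm:main} or~\ref{thm:linear}) \\
$\coh \wedge \wkl$ & no~\cite{Pat} & no (Theorem~\ref{thm:main}) \\
$\semo \wedge \wwkl$ & no~\cite{Pat} & yes (Theorem~\ref{thm:em}) \\
$\coh \wedge \emo \wedge \wkl$ & no~\cite{Pat} & yes (Theorem~\ref{thm:em}) \\
$\emo$ & no~\cite{Pat} & not settled here
\end{tabular}
\end{center}

\end{document}
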